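\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathrm{T}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\IG}{I_{\mathrm{GLM}}}

\begin{document}

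\title{A short proof of the mutual information formula for tensor estimation with structured priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rank-one symmetric tensor of order three is observed in Gaussian noise, and its spike is the output of a generalized linear model. Luneau and Macris proved that the normalized mutual information converges to the value of a variational problem over three scalars. We give a short proof of their theorem from the same starting point, the known mutual information of the generalized linear model itself. We interpolate the variational problem and solve it anew at each time. Optimality fixes the mean of the overlap and, through the maximum entropy property of the Gaussian law, also makes its variance small. The upper and lower bounds come out of one estimate, with no differential equation, no average over perturbations and no second derivative of the free entropy. The activation function only has to be bounded and Lipschitz.
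\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} high-dimensional signals are governed by a smaller number of hidden variables. Generative models express this by writing the signal as a nonlinear function of a latent vector, and they have become an alternative to sparsity in estimation problems \cite{Bora}. A tractable example is the \textit{generalized linear model} (GLM) $\bX=\varphi(\bW\bS/\sqrt p)\in\R^n$, in which $\bW$ is a known Gaussian matrix and $\bS\in\R^p$ has independent and identically distributed (i.i.d.) entries.

This paper is about estimating such a signal from a noisy version of $\bX^{\otimes 3}$. For spikes with i.i.d.\ entries, the asymptotic mutual information is known for matrices and for tensors \cite{LelargeMiolane,Lesieur}. For spikes produced by a GLM, Aubin et al.\ \cite{Aubin} solved the matrix case and Luneau and Macris \cite{LM} the tensor case. We reprove the formula of \cite{LM} for the mutual information (Theorem~\ref{thm:MI}) and its consequence for the \textit{minimum mean square error} (MMSE, Theorem~\ref{thm:MMSE}), under a weaker assumption on $\varphi$. As in \cite{LM}, the task is to reduce the tensor channel to the vector channel $\sqrt r\,\bX+\widetilde\bZ$, whose mutual information was computed in \cite{GLM}.

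Several methods are available for reductions of this kind. The short argument of El Alaoui and Krzakala \cite{EAK} needs a remainder of constant sign, which odd orders do not provide. The proof in \cite{LM} uses adaptive interpolation \cite{BM}. It follows a linear path for one bound and the solution of an ordinary differential equation for the other, and it averages over a perturbation whose flow must be controlled. The Hamilton--Jacobi approach \cite{Mourrat,CX,CMX} covers general priors whose free entropy concentrates, and identifies the limit through a uniqueness theory for a partial differential equation. The shortest route we know of is due to Camilli, Contucci and Mingione \cite[Sec.~1 and App.~B]{CCM}. It combines two tangent inequalities, which come from the joint convexity of the free entropy in the channel strengths, with concentration of the overlap at an endpoint. To follow it here one needs the Hessian computation behind joint convexity (see \cite{CMX}), as well as overlap concentration for the structured prior. That concentration, with the concentration of the free entropy on which it rests, is the longest part of \cite{LM}.

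Our proof differentiates a single function, the optimal value of an interpolating variational problem. This gives both bounds at once, directly in the form stated in \cite{LM}, and uses no convexity of the free entropy. We also prove the two concentration estimates in full, in about half a page each. For the overlap, one entropy inequality controls the thermal and the quenched fluctuations together. It replaces the usual detour through the derivative of the Hamiltonian. For the free entropy, sorting the latent vector replaces the bounded differences computation of \cite{LM} and removes the need for $\varphi''$.

These steps have precedents. An interpolation that is optimized at every time is used by Aronow and Lopatto \cite{AL} for the Sherrington--Kirkpatrick model. Our interpolating function is a finite-size version of the dynamic programming principle for the Hopf--Lax formula. The observation that the overlap concentrates where the free entropy is touched from above by a smooth function comes from Mourrat's work \cite{Mourrat}, and Chen and Issa \cite{CI} prove concentration at interior points of differentiability. Reeves \cite{Reeves} bounds overlap fluctuations by free entropy fluctuations using an additional Gaussian observation and It\^o calculus. The log-determinant bound that we use in place of stochastic calculus appears in the measure decompositions of \cite{Eldan,EAM}.

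Section~\ref{sec:results} states the theorems and outlines the argument. Sections~\ref{sec:proofMI} and~\ref{sec:proofMMSE} contain the proofs. The derivatives of the free entropy and the two concentration estimates are established in the appendices.

\section{Mutual information and MMSE of a spiked tensor with a generative prior}\label{sec:results}

Let $\bS\in\R^p$ have i.i.d.\ entries with law $P_S$, and let $\bW\in\R^{n\times p}$ be an independent matrix with i.i.d.\ $\cN(0,1)$ entries. The spike is $\bX\triangleq\varphi(\bW\bS/\sqrt p)$, where $\varphi:\R\to\R$ acts on each coordinate. For a signal-to-noise ratio $\lambda>0$, the data consist of $\bW$ and
\begin{equation}\label{eq:model}
Y_{ijk}=\frac{\sqrt\lambda}{n}X_iX_jX_k+Z_{ijk}\,,\qquad 1\le i\le j\le k\le n\,,
\end{equation}
with independent $\cN(0,1)$ noise variables $Z_{ijk}$. All limits are taken as $n,p\to+\infty$ with $n/p\to\alpha\in(0,+\infty)$.

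\subsection{Main results}

We work under two hypotheses.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} $P_S$ is supported in $[-M_S,M_S]$ for some $M_S>0$.
\item\label{H2} $\varphi$ is bounded and Lipschitz.
\end{enumerate}
In \cite{LM}, $\varphi$ is bounded with two bounded continuous derivatives, which implies \ref{H2}.

Take independent scalars $S\sim P_S$ and $U,V,Z,\widetilde Z\sim\cN(0,1)$. Put $\rho_s\triangleq\E[S^2]$, $\rho_x\triangleq\E[\varphi(\sqrt{\rho_s}\,U)^2]$ and
\begin{equation*}
I_\varphi(r,q_s)\triangleq I\big(U;\sqrt r\,\varphi(\sqrt{\rho_s-q_s}\,U+\sqrt{q_s}\,V)+\widetilde Z\,\big\vert\,V\big)\,.
\end{equation*}
The potential function is
\begin{multline}\label{eq:potential}
\psi_{\lambda,\alpha}(q_x,q_s,r_s)\triangleq\frac1\alpha I(S;\sqrt{r_s}\,S+Z)+I_\varphi\Big(\frac{\lambda q_x^2}{2},q_s\Big)\\
-\frac{r_s(\rho_s-q_s)}{2\alpha}+\frac{\lambda}{12}(\rho_x-q_x)^2(\rho_x+2q_x)\,.
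\end{multline}

\begin{theorem}[Asymptotic mutual information]\label{thm:MI}
Under \ref{H1} and \ref{H2}, for every $\lambda>0$,
\begin{equation}\label{eq:main}
\lim_{n\to+\infty}\frac{I(\bX;\bY\vert\bW)}{n}=\inf_{q_x\in[0,\rho_x]}\ \inf_{q_s\in[0,\rho_s]}\ \sup_{r_s\ge0}\ \psi_{\lambda,\alpha}(q_x,q_s,r_s)\,.
\end{equation}
\end{theorem}

The minimizer in \eqref{eq:main} determines the best achievable error on the tensor,
\begin{equation*}
\MMSE_n\triangleq n^{-3}\,\E\big\Vert\bX^{\otimes3}-\E[\bX^{\otimes3}\vert\bY,\bW]\big\Vert^2\,.
\end{equation*}

\begin{theorem}[Asymptotic tensor-MMSE]\label{thm:MMSE}
Assume \ref{H1} and \ref{H2}, and let $\cQ_x^*(\lambda)$ be the set of $q_x\in[0,\rho_x]$ that attain the outer infimum in \eqref{eq:main}. This set is nonempty for every $\lambda>0$, and it is a singleton for all but countably many $\lambda$. Whenever $\cQ_x^*(\lambda)=\{q_x^*\}$, we have $\MMSE_n\to\rho_x^3-(q_x^*)^3$.
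\end{theorem}

\subsection{The vector channel}

Apart from textbook facts, which are recalled where they are used, we rely on one outside result. It describes the prior and involves no tensor. The proof in \cite{LM} takes it as an input too.

\begin{theorem}[Barbier, Krzakala, Macris, Miolane and Zdeborov\'a]\label{thm:GLM}
Assume \ref{H1} and \ref{H2}, and let $\widetilde\bZ\in\R^n$ be an independent standard Gaussian vector. For every $r\ge0$, the quantity $n^{-1}I(\bX;\sqrt r\,\bX+\widetilde\bZ\vert\bW)$ converges to
\begin{equation}\label{eq:GLM}
\IG(r)\triangleq\inf_{q_s\in[0,\rho_s]}\ \sup_{r_s\ge0}\ \Big\{\frac1\alpha I(S;\sqrt{r_s}\,S+Z)+I_\varphi(r,q_s)-\frac{r_s(\rho_s-q_s)}{2\alpha}\Big\}\,.
\end{equation}
\end{theorem}

This is \cite[Corollary~1]{GLM} for the activation $\sqrt r\,\varphi$ and unit noise variance, normalized by $n$ instead of $p$. In the degenerate case where $P_S$ is a point mass it holds trivially, since both sides vanish.

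\subsection{Key ideas in the proof of Theorem~\ref{thm:MI}}

Let $f_n(t,r)$ be the average free entropy when the tensor is observed with signal-to-noise ratio $t$ and the vector with signal-to-noise ratio $r$. We study
\begin{equation*}
g(t)=\max_{q\ge0}\Big\{f_n\Big(t,\frac{(\lambda-t)q^2}{2}\Big)-\frac{(\lambda-t)q^3}{6}\Big\}\,,\qquad t\in[0,\lambda]\,.
\end{equation*}
The value $g(\lambda)$ is the free entropy of \eqref{eq:model}, while $g(0)$ is the variational formula at size $n$. It is therefore enough to show that $g$ is almost constant.

Stationarity at a maximizer $q$ says that the overlap $Q$ has mean $q$. As a result, $12g'(t)$ is, up to $\cO(1/n)$, the difference between the mean of $Q^3$ and the cube of the mean of $Q$. This difference may have either sign, but it is bounded in absolute value by three times the variance of $Q$.

Maximality also says that $f_n$ stays close to its tangent when $r$ increases by a small amount $\delta$. The gain in free entropy is the relative entropy of an additional observation $\sqrt\delta\,\bX+\bZ'$ with respect to pure noise. We bound it from below by that of a Gaussian vector with the same mean and covariance. The mean already accounts for the tangent, so the posterior covariance must be small. For the same reason the posterior mean of $Q$ must be close to the rescaled gain, which concentrates because the free entropy does.

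\section{Proof of the formula for the mutual information}\label{sec:proofMI}

For $c>0$, replacing $(\varphi,\lambda,q_x)$ by $(\varphi/c,c^6\lambda,q_x/c^2)$ changes neither $\bY$ nor the potential, and it divides $\MMSE_n$ and $\rho_x^3-q_x^3$ by $c^6$. We may therefore assume from now on that $\vert\varphi\vert\le1$.

\subsection{A model with two channels}

For $\bx\in[-1,1]^n$ let $T(\bx)\triangleq n^{-1}(x_ix_jx_k)_{i\le j\le k}$. The identity
\begin{equation*}
6\sum_{i\le j\le k}y_iy_jy_k=\Big(\sum_iy_i\Big)^3+3\Big(\sum_iy_i\Big)\Big(\sum_iy_i^2\Big)+2\sum_iy_i^3\,,
\end{equation*}
applied to $y_i=x_ix_i'$, shows that for all $\bx,\bx'\in[-1,1]^n$,
\begin{equation}\label{eq:T}
\bigg\vert\frac{T(\bx)\cdot T(\bx')}{n}-\frac16\Big(\frac{\bx\cdot\bx'}{n}\Big)^3\bigg\vert\le\frac1n\,.
\end{equation}

For $\bs\in[-M_S,M_S]^p$ we write $\bx\triangleq\varphi(\bW\bs/\sqrt p)$. Given $t,r\ge0$, suppose that we observe $\bW$ and
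\begin{equation}\label{eq:two}
\bY^{(t,r)}\triangleq\ba(\bS)+\bZ\,,\qquad\text{where}\quad\ba(\bs)\triangleq\big(\sqrt t\,T(\bx),\,\sqrt r\,\bx\big)
\end{equation}
and $\bZ$ is an independent standard Gaussian vector. We denote its last $n$ coordinates by $\widetilde\bZ$. The choice $(t,r)=(\lambda,0)$ gives \eqref{eq:model}, and $t=0$ gives the channel of Theorem~\ref{thm:GLM}. With $dP_S(\bs)\triangleq\prod_jdP_S(s_j)$, the partition function and the average free entropy are
\begin{equation*}
\cZ_{t,r}\triangleq\int dP_S(\bs)\,e^{\ba(\bs)\cdot\bY^{(t,r)}-\Vert\ba(\bs)\Vert^2/2}\,,\qquad f_n(t,r)\triangleq\frac1n\E\ln\cZ_{t,r}\,.
\end{equation*}
Relative to the standard Gaussian law, $\bY^{(t,r)}$ has density $\cZ_{t,r}$ given $\bW$. Its density given $(\bX,\bW)$ is the integrand evaluated at $\bs=\bS$. Hence
\begin{equation}\label{eq:If}
\frac{I(\bX;\bY^{(t,r)}\vert\bW)}{n}=\frac{t\,\E\Vert T(\bX)\Vert^2+r\,\E\Vert\bX\Vert^2}{2n}-f_n(t,r)\,.
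\end{equation}

The bracket $\langle-\rangle_{t,r}$ averages over independent samples $\bs,\bs'$ from the posterior law of $\bS$ given $(\bY^{(t,r)},\bW)$. We drop its subscripts when they are clear. The overlap is $Q\triangleq\bx\cdot\bx'/n\in[-1,1]$, and $\langle Q\rangle=\Vert\langle\bx\rangle\Vert^2/n$ lies in $[0,1]$. The following lemma is the I-MMSE relation \cite{GSV}. Its proof is recalled in Appendix~\ref{app:derivatives}.

\begin{lemma}[Derivatives of the free entropy]\label{lem:derivatives}
The function $f_n$ is continuously differentiable on $[0,+\infty)^2$, and
\begin{equation*}
\partial_rf_n=\frac12\E\langle Q\rangle\,,\qquad\partial_tf_n=\frac{\E\Vert\langle T(\bx)\rangle\Vert^2}{2n}\,,\qquad\Big\vert\partial_tf_n-\frac1{12}\E\langle Q^3\rangle\Big\vert\le\frac1n\,.
\end{equation*}
\end{lemma}

Fix $\lambda>0$. We measure the fluctuations of the free entropy by
\begin{equation*}
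\kappa_n\triangleq\sup\Big\{\E\big\vert n^{-1}\ln\cZ_{t,r}-f_n(t,r)\big\vert\ :\ 0\le t\le\lambda,\ 0\le r\le\lambda/2+1\Big\}\,.
\end{equation*}
The next two propositions are proved in Appendices~\ref{app:overlap} and~\ref{app:entropy}. The first bounds the variance of the overlap by the gap between the slopes of a chord and a tangent of $f_n(t,\cdot)$. It holds pointwise, even at $r=0$.

\begin{proposition}[Variance of the overlap]\label{prop:overlap}
Let $t\in[0,\lambda]$, $r\in[0,\lambda/2]$ and $\delta\in[1/n,1]$. Then
\begin{equation}\label{eq:eta}
\eta\triangleq\frac2\delta\big(f_n(t,r+\delta)-f_n(t,r)\big)-\E\langle Q\rangle_{t,r}
\end{equation}
is nonnegative, and
\begin{equation*}
\E\big\langle(Q-\E\langle Q\rangle_{t,r})^2\big\rangle_{t,r}\le6\sqrt\eta+\frac{4\kappa_n}{\delta}\,.
\end{equation*}
\end{proposition}

\begin{proposition}[Fluctuations of the free entropy]\label{prop:entropy}
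We have $\kappa_n\le C(n^{-1/2}+p^{-1/4})$, where $C$ depends only on $\lambda$, $M_S$ and the Lipschitz constant of $\varphi$.
\end{proposition}

\subsection{Interpolation of the variational problem}

\begin{proposition}[Reduction to the vector channel]\label{prop:reduction}
For every $\delta\in[1/n,1]$,
\begin{equation}\label{eq:reduction}
\bigg\vert f_n(\lambda,0)-\max_{q\in[0,1]}\Big\{f_n\Big(0,\frac{\lambda q^2}{2}\Big)-\frac{\lambda q^3}{6}\Big\}\bigg\vert\le2(2\lambda^3\delta)^{1/4}+\frac{\lambda\kappa_n}{\delta}+\frac\lambda n\,.
\end{equation}
\end{proposition}

\begin{IEEEproof}
For $t\in[0,\lambda]$ and $q\ge0$, write $\tau\triangleq\lambda-t$ and $r\triangleq\tau q^2/2$, and define
\begin{equation*}
G(t,q)\triangleq f_n(t,r)-\frac{\tau q^3}{6}\,,\qquad g(t)\triangleq\sup_{q\ge0}G(t,q)\,.
\end{equation*}
By Lemma~\ref{lem:derivatives},
\begin{equation}\label{eq:dq}
\partial_qG(t,q)=\frac{\tau q}{2}\big(\E\langle Q\rangle_{t,r}-q\big)\,.
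\end{equation}
This is nonpositive for $q\ge1$, so the supremum is attained in $[0,1]$. Since $G$ is continuously differentiable on $[0,\lambda]\times[0,1]$, the function $g$ is Lipschitz. The left-hand side of \eqref{eq:reduction} is $\vert g(\lambda)-g(0)\vert$, which is at most $\int_0^\lambda\vert g'(t)\vert\,dt$.

Fix $t\in(0,\lambda)$ at which $g$ is differentiable, and a maximizer $q\in[0,1]$ of $G(t,\cdot)$.

\textit{1) Mean of the overlap.} We claim that
\begin{equation}\label{eq:mean}
\E\langle Q\rangle_{t,r}=q\,.
\end{equation}
If $q>0$, this follows from the vanishing of \eqref{eq:dq}. If $q=0$ and the claim failed, we would have $\E\langle Q\rangle_{t,0}>0$. By continuity, \eqref{eq:dq} would then be positive just to the right of $0$, which contradicts maximality.

\textit{2) Variance of the overlap.} Let $q_1\triangleq\sqrt{q^2+2\delta/\tau}$, so that $\tau q_1^2/2=r+\delta$. The inequality $G(t,q_1)\le G(t,q)$ gives
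\begin{equation*}
f_n(t,r+\delta)-f_n(t,r)\le\frac\tau2\int_q^{q_1}u^2\,du\le\frac{\tau q_1}{2}\int_q^{q_1}u\,du=\frac{\delta q_1}{2}\,.
\end{equation*}
By \eqref{eq:mean}, the gap \eqref{eq:eta} thus satisfies $\eta\le q_1-q\le\sqrt{2\delta/\tau}$. Proposition~\ref{prop:overlap} yields
\begin{equation}\label{eq:var}
\E\big\langle(Q-q)^2\big\rangle_{t,r}\le6\Big(\frac{2\delta}{\tau}\Big)^{1/4}+\frac{4\kappa_n}{\delta}\,.
\end{equation}

\textit{3) Derivative of $g$.} The function $g-G(\cdot,q)$ is nonnegative and vanishes at $t$, so its derivative at $t$ is zero. With Lemma~\ref{lem:derivatives} and \eqref{eq:mean}, this gives
\begin{equation*}
g'(t)=\partial_tf_n(t,r)-\frac{q^2}{2}\,\partial_rf_n(t,r)+\frac{q^3}{6}=\partial_tf_n(t,r)-\frac{q^3}{12}\,.
\end{equation*}
Again by \eqref{eq:mean}, $\E\langle Q^3\rangle-q^3=\E\langle(Q-q)^2(Q+2q)\rangle$, and $\vert Q+2q\vert\le3$. Lemma~\ref{lem:derivatives} and \eqref{eq:var} now imply
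\begin{equation*}
\vert g'(t)\vert\le\frac14\E\big\langle(Q-q)^2\big\rangle+\frac1n\le\frac32\Big(\frac{2\delta}{\lambda-t}\Big)^{1/4}+\frac{\kappa_n}{\delta}+\frac1n\,.
\end{equation*}
Integration over $t\in(0,\lambda)$ gives \eqref{eq:reduction}.
\end{IEEEproof}

\begin{remark}
The only property of the prior used in Propositions~\ref{prop:overlap} and~\ref{prop:reduction} is that $\bX\in[-1,1]^n$.
\end{remark}

\subsection{Passage to the limit}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:MI}]
Given $\bS$, the bounded variables $X_i$ are i.i.d.\ and distributed as $\varphi(U\Vert\bS\Vert/\sqrt p)$. Since $\Vert\bS\Vert^2/p\to\rho_s$ in probability and $\varphi$ is continuous, $\Vert\bX\Vert^2/n\to\rho_x$ in probability. By boundedness and \eqref{eq:T},
\begin{equation*}
\frac{\E\Vert\bX\Vert^2}{n}\to\rho_x\,,\qquad\frac{\E\Vert T(\bX)\Vert^2}{n}\to\frac{\rho_x^3}{6}\,.
\end{equation*}
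Thus \eqref{eq:If} and Theorem~\ref{thm:GLM} give
\begin{equation*}
\frac{I(\bX;\bY\vert\bW)}{n}+f_n(\lambda,0)\to\frac{\lambda\rho_x^3}{12}\,,\qquad f_n(0,r)\to\frac{r\rho_x}{2}-\IG(r)\,.
\end{equation*}
The functions $f_n(0,\cdot)$ are $\frac12$-Lipschitz, so the second limit is uniform on $[0,\lambda/2]$ and $\IG$ is continuous.

Take $\delta=n^{-1/5}$ in \eqref{eq:reduction}. The right-hand side tends to zero by Proposition~\ref{prop:entropy}. Since $\rho_x^3-3\rho_xq^2+2q^3=(\rho_x-q)^2(\rho_x+2q)$, we obtain
\begin{equation}\label{eq:J}
\frac{I(\bX;\bY\vert\bW)}{n}\to\min_{q\in[0,1]}J_\lambda(q)\,,\qquad J_\lambda(q)\triangleq\IG\Big(\frac{\lambda q^2}{2}\Big)+\frac{\lambda}{12}(\rho_x-q)^2(\rho_x+2q)\,.
\end{equation}
By the data processing inequality, $\IG$ is nondecreasing. Hence $J_\lambda(q)>J_\lambda(\rho_x)$ for all $q>\rho_x$, and the minimum can be taken over $[0,\rho_x]\subseteq[0,1]$. Finally, \eqref{eq:potential} and \eqref{eq:GLM} show that $J_\lambda(q)=\inf_{q_s}\sup_{r_s}\psi_{\lambda,\alpha}(q,q_s,r_s)$.
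\end{IEEEproof}

\section{Derivation of the limit of the tensor-MMSE}\label{sec:proofMMSE}

As in \cite{LM}, we differentiate \eqref{eq:main} with the envelope theorem \cite[Corollary~4]{MS}, which we use in the following form. Suppose that $u(r,\lambda)$ and $\partial_\lambda u(r,\lambda)$ are jointly continuous, with $r$ in a compact set and $\lambda$ in an open interval. Then $\min_ru(r,\cdot)$ is differentiable at $\lambda$ if and only if $\partial_\lambda u(\cdot,\lambda)$ takes a single value on the set of minimizers, and the derivative is then this value.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:MMSE}]
Let $h_n(\lambda)\triangleq I(\bX;\bY\vert\bW)/n$ and let $h(\lambda)$ be its limit. We have just seen that $\cQ_x^*(\lambda)$ is the set of minimizers of the continuous function $J_\lambda$ on $[0,+\infty)$, and that it is nonempty. In terms of $r=\lambda q^2/2$,
\begin{equation*}
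h(\lambda)=\min_{r\ge0}\Big\{\IG(r)-\frac{r\rho_x}{2}+\frac{\lambda\rho_x^3}{12}+\frac{(2r)^{3/2}}{6\sqrt\lambda}\Big\}\,.
\end{equation*}
For $\lambda$ in a bounded interval $(0,\Lambda)$, all minimizers lie in $[0,\Lambda/2]$. At fixed $r$, the derivative in $\lambda$ of the expression in braces is $(\rho_x^3-q^3)/12$. So $h$ is differentiable at $\lambda$ exactly when $\cQ_x^*(\lambda)$ is a singleton $\{q_x^*\}$, and then $12h'(\lambda)=\rho_x^3-(q_x^*)^3$.

On the other hand, $\MMSE_n=\E[(\Vert\bX\Vert^2/n)^3]-\E\langle Q^3\rangle_{\lambda,0}$. By \eqref{eq:If}, Lemma~\ref{lem:derivatives} and \eqref{eq:T},
\begin{equation*}
h_n'(\lambda)=\frac{\E\Vert T(\bX)-\langle T(\bx)\rangle_{\lambda,0}\Vert^2}{2n}=\frac{\MMSE_n}{12}+\cO(n^{-1})\,.
\end{equation*}
The middle expression is nonincreasing in $\lambda$, because lowering $\lambda$ amounts to adding independent noise. Thus the functions $h_n$ are concave, and so is $h$. It follows that $h$ is differentiable outside a countable set, and that $h_n'(\lambda)\to h'(\lambda)$ wherever $h'(\lambda)$ exists.
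\end{IEEEproof}

\appendices

\section{Derivatives of the free entropy}\label{app:derivatives}

We need one Gaussian integration by parts, which serves both here and in Appendix~\ref{app:entropy}. For a bounded measurable map $\bs\mapsto\ba(\bs)$ and a vector $\bb$, set
\begin{equation*}
\Phi(\ba,\bb)\triangleq\E_\bZ\ln\int dP_S(\bs)\,e^{\ba(\bs)\cdot(\bb+\bZ)-\Vert\ba(\bs)\Vert^2/2}\,,
\end{equation*}
and let $\langle-\rangle$ be the corresponding Gibbs average. Suppose that $\ba$ and $\bb$ depend smoothly on a real parameter, with $\ba$ and its derivative $\dot\ba$ locally bounded uniformly in $\bs$. Then $\dot\Phi=\E_\bZ\langle\dot\ba\cdot(\bb+\bZ-\ba)+\dot\bb\cdot\ba\rangle$. Integration by parts gives $\E_\bZ[\langle\dot\ba\rangle\cdot\bZ]=\E_\bZ[\langle\dot\ba\cdot\ba\rangle-\langle\dot\ba\rangle\cdot\langle\ba\rangle]$, so
\begin{equation}\label{eq:dPhi}
\dot\Phi=\E_\bZ\big[\langle\dot\ba\rangle\cdot(\bb-\langle\ba\rangle)+\dot\bb\cdot\langle\ba\rangle\big]\,.
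\end{equation}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:derivatives}]
With $\ba$ as in \eqref{eq:two} and $\bb=\ba(\bS)$, we have $nf_n=\E\,\Phi(\ba,\bb)$. Take $t>0$ or $r>0$ as the parameter. Given $(\bY^{(t,r)},\bW)$, the conditional means of $\bb$ and $\dot\bb$ are $\langle\ba\rangle$ and $\langle\dot\ba\rangle$. The expectation of \eqref{eq:dPhi} is therefore $\E[\langle\dot\ba\rangle\cdot\langle\ba\rangle]$. This equals $\frac12\E\Vert\langle\bx\rangle\Vert^2$ for the parameter $r$, and $\frac12\E\Vert\langle T(\bx)\rangle\Vert^2$ for the parameter $t$. By dominated convergence, these two expressions and $f_n$ are continuous on $[0,+\infty)^2$, so the formulas extend to the boundary. The last claim follows from $\Vert\langle T(\bx)\rangle\Vert^2=\langle T(\bx)\cdot T(\bx')\rangle$ and \eqref{eq:T}.
\end{IEEEproof}

\section{Concentration of the overlap by maximum entropy}\label{app:overlap}

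Recall that a random vector in $\R^n$ with covariance matrix $A$ has differential entropy at most $\frac12\ln\det(2\pi eA)$ \cite[Theorem~8.6.5]{CT}. We write $\Vert\cdot\Vert_\Fr$ for the Frobenius norm.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:overlap}]
All brackets are taken at $(t,r)$. Let $\cF$ be the $\sigma$-algebra generated by $(\bY^{(t,r)},\bW)$, and let $\bmm$ and $\Sigma$ be the mean and the covariance matrix of $\bX$ given $\cF$. Introduce one more observation $\bY'\triangleq\sqrt\delta\,\bX+\bZ'$, with independent standard Gaussian noise, and set
\begin{equation*}
L\triangleq\big\langle e^{\sqrt\delta\,\bx\cdot\bY'-\delta\Vert\bx\Vert^2/2}\big\rangle\,,\qquad\Delta\triangleq\frac{2}{n\delta}\,\E[\ln L\,\vert\,\cF]\,.
\end{equation*}
The product $\cZ_{t,r}L$ is the partition function at $(t,r+\delta)$ in which the noise of the vector channel is the standard Gaussian vector $(\sqrt r\,\widetilde\bZ+\sqrt\delta\,\bZ')/\sqrt{r+\delta}$. So $\ln L$ is a difference of two log-partition functions, and with Jensen's inequality we get
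\begin{equation}\label{eq:Delta}
\E\Delta=\E\langle Q\rangle+\eta\,,\qquad\E\vert\Delta-\E\Delta\vert\le\frac{4\kappa_n}{\delta}\,.
\end{equation}

Given $\cF$, the vector $\bY'$ has density $L$ relative to the standard Gaussian law, mean $\sqrt\delta\,\bmm$ and covariance $I_n+\delta\Sigma$. If $H$ denotes the differential entropy of this conditional law, the maximum entropy bound gives
\begin{align*}
2\,\E[\ln L\,\vert\,\cF]&=n\ln(2\pi)+\E\big[\Vert\bY'\Vert^2\,\big\vert\,\cF\big]-2H\\
&\ge\delta\Vert\bmm\Vert^2+\operatorname{tr}(\delta\Sigma)-\ln\det(I_n+\delta\Sigma)\,.
\end{align*}
Since $\operatorname{tr}\Sigma\le n$, each eigenvalue $u$ of $\delta\Sigma$ lies in $[0,\delta n]$. As $\delta n\ge1$, it satisfies $u-\ln(1+u)=\int_0^u\frac{v\,dv}{1+v}\ge\frac{u^2}{4\delta n}$. Summing over the eigenvalues and dividing by $n\delta$, we find
\begin{equation}\label{eq:key}
\Delta\ \ge\ \langle Q\rangle+\frac{\Vert\Sigma\Vert_\Fr^2}{4n^2}\qquad\text{almost surely.}
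\end{equation}
By \eqref{eq:Delta} and \eqref{eq:key}, $\E\vert\Delta-\langle Q\rangle\vert=\eta\ge0$ and $\E\Vert\Sigma\Vert_\Fr^2\le4n^2\eta$.

These two facts bound the two parts of the variance. The matrices $\Sigma+\bmm\bmm^\sT=\langle\bx\bx^\sT\rangle$ and $\bmm\bmm^\sT$ have Frobenius norms at most $n$, and these norms differ by at most $\Vert\Sigma\Vert_\Fr$. The thermal part is therefore
\begin{equation*}
\E\big[\langle Q^2\rangle-\langle Q\rangle^2\big]=\frac{\E\big[\Vert\Sigma+\bmm\bmm^\sT\Vert_\Fr^2-\Vert\bmm\bmm^\sT\Vert_\Fr^2\big]}{n^2}\le\frac{2\,\E\Vert\Sigma\Vert_\Fr}{n}\le4\sqrt\eta\,.
\end{equation*}
For the quenched part, we use $\langle Q\rangle\in[0,1]$ and then the triangle inequality through $\Delta$ and $\E\Delta$:
\begin{equation*}
\E\big[(\langle Q\rangle-\E\langle Q\rangle)^2\big]\le\E\big\vert\langle Q\rangle-\E\langle Q\rangle\big\vert\le\eta+\frac{4\kappa_n}{\delta}+\eta\,.
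\end{equation*}
Finally, $\eta\le1$ because $\partial_rf_n\le\frac12$. Hence $2\eta\le2\sqrt\eta$, and the sum of the two bounds proves the claim.
\end{IEEEproof}

\section{Concentration of the free entropy by sorting}\label{app:entropy}

As in \cite{LM}, we average successively over $\bZ$, $\bW$ and $\bS$, and the first two steps use the Gaussian Poincar\'e inequality: an $\ell$-Lipschitz function of a standard Gaussian vector has variance at most $\ell^2$ \cite[Theorem~3.20]{BLM}.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:entropy}]
For $\bx,\bx'\in[-1,1]^n$, we have $\Vert T(\bx)\Vert\le\sqrt n$ and, by changing one factor at a time,
\begin{equation*}
\Vert T(\bx)-T(\bx')\Vert\le n^{-1}\Vert\bx^{\otimes3}-(\bx')^{\otimes3}\Vert\le3\Vert\bx-\bx'\Vert\,.
\end{equation*}
So there is a constant $K$, depending only on $\lambda$ and the Lipschitz constant of $\varphi$, with the following property for all $(t,r)$ in the definition of $\kappa_n$: the vector $\ba(\bs)$ has norm at most $K\sqrt n$ and is a $K$-Lipschitz function of $\bW\bs/\sqrt p$.

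If $\ba_0,\ba_1,\bb_0,\bb_1$ are all bounded in norm by $K\sqrt n$, integrating \eqref{eq:dPhi} along the segment from $(\ba_0,\bb_0)$ to $(\ba_1,\bb_1)$ gives
\begin{equation}\label{eq:Lip}
\vert\Phi(\ba_1,\bb_1)-\Phi(\ba_0,\bb_0)\vert\le K\sqrt n\,\Big(2\sup_\bs\Vert\ba_1(\bs)-\ba_0(\bs)\Vert+\Vert\bb_1-\bb_0\Vert\Big)\,,
\end{equation}
where the supremum is over $[-M_S,M_S]^p$. Write $\Phi\triangleq\Phi(\ba,\ba(\bS))=\E_\bZ\ln\cZ_{t,r}$ and $\Psi(\bS)\triangleq\E_\bW\Phi$.

\textit{1) The noise.} The gradient of $\ln\cZ_{t,r}$ with respect to $\bZ$ is $\langle\ba\rangle$. Hence $\E\vert\ln\cZ_{t,r}-\Phi\vert\le K\sqrt n$.

\textit{2) The matrix.} We have $\Vert(\bW-\bW')\bs\Vert/\sqrt p\le M_S\Vert\bW-\bW'\Vert_\Fr$. By \eqref{eq:Lip}, $\Phi$ is a $3K^2M_S\sqrt n$-Lipschitz function of $\bW$. Hence $\E\vert\Phi-\Psi(\bS)\vert\le3K^2M_S\sqrt n$.

\textit{3) The latent vector.} Changing $\bS$ affects only the second argument of $\Phi$. So \eqref{eq:Lip} gives, for all $\bs,\bs'\in[-M_S,M_S]^p$,
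\begin{equation}\label{eq:Psi}
\vert\Psi(\bs)-\Psi(\bs')\vert\le K^2\sqrt n\ \frac{\E\Vert\bW(\bs-\bs')\Vert}{\sqrt p}\le K^2n\,\frac{\Vert\bs-\bs'\Vert}{\sqrt p}\,.
\end{equation}
Moreover, $\Psi$ is a symmetric function. Indeed, the prior is a product measure, so applying the same permutation to the entries of $\bS$ and to the columns of $\bW$ preserves $\Phi$, and it also preserves the law of $\bW$.

Let $\bS'$ be an independent copy of $\bS$. Denote by $\bS_\uparrow,\bS'_\uparrow$ their nondecreasing rearrangements and by $F_\bS,F_{\bS'}$ their empirical distribution functions. Computing the area between the graphs of $F_\bS$ and $F_{\bS'}$ in two ways gives the equality in
\begin{equation*}
\frac{\Vert\bS_\uparrow-\bS'_\uparrow\Vert^2}{p}\le\frac{2M_S}{p}\Vert\bS_\uparrow-\bS'_\uparrow\Vert_1=2M_S\int_{-M_S}^{M_S}\vert F_\bS(v)-F_{\bS'}(v)\vert\,dv\,.
\end{equation*}
For each $v$, the variable $F_\bS(v)-F_{\bS'}(v)$ is centered with variance at most $1/p$. The right-hand side thus has expectation at most $4M_S^2/\sqrt p$. By Jensen's inequality, the symmetry of $\Psi$ and \eqref{eq:Psi},
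\begin{equation*}
\E\vert\Psi(\bS)-\E\Psi(\bS)\vert\le\E\vert\Psi(\bS_\uparrow)-\Psi(\bS'_\uparrow)\vert\le2K^2M_S\,n\,p^{-1/4}\,.
\end{equation*}
Adding the three estimates and dividing by $n$ completes the proof.
\end{IEEEproof}

\end{document}
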